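\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{majorclaim}[theorem]{Major Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\renewcommand{\thesubsection}{\thesection(\Alph{subsection})}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bbP}{\mathbb P}
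\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\gA}{\mathfrak A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\bg}{{\bar\gamma}}

\begin{document}

\title{The prime ideal theorem with well ordered choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Boolean prime ideal theorem, together with the axiom of choice for all well ordered families, does not imply the axiom of choice. It does not even imply that the reals can be well ordered.

We also prove that, for any regular $\kappa\le\lambda$, the prime ideal theorem is consistent with $\DC_{<\kappa}+\AC_{<\lambda}+\neg\DC_\kappa+\neg\AC_\lambda$. The method for this second result comes from forcing proofs of partition theorems for expanded trees. No large cardinals are used.
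\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\S0(A)\quad Background and Results

\S0(B)\quad Preliminaries
\medskip

\noindent\S1\quad A partition theorem for frames

\S1(A)\quad The definitions

\S1(B)\quad The partition theorem

\S1(C)\quad The model
\begin{quote}
[Each point of a frame enumerates the points below it. We attach Cohen subsets to the points and prove a partition theorem, \ref{part}, by a $\Delta$-system argument. This gives Theorem \ref{thmB}.]
\end{quote}

\noindent\S2\quad Choice for all well ordered families

\S2(A)\quad The expansion

\S2(B)\quad The model
\begin{quote}
[The levels are now indexed by $\bbQ$. Cohen reals do not suffice here, so we expand the forcing, and we prove an end-homogeneity property of the expansion, \ref{end}. This gives Theorem \ref{thmA}.]
\end{quote}

\section{Introduction}

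\subsection{Background and Results}\

The Boolean prime ideal theorem, $\BPI$, is strictly weaker than the axiom of choice, $\AC$. This was shown by Halpern and L\'evy \cite{HL71}, using the partition theorem for trees of Halpern and L\"auchli \cite{HL66}. In their model even countable choice fails. We ask how much choice along well orderings can be added to $\BPI$ before $\AC$ follows.

There are two classical scales: dependent choice $\DC_\kappa$, and choice $\AC_\kappa$ for families of $\kappa$ sets. For the following facts see \cite[Ch.~8]{Je73}. The principle $\DC_\kappa$ implies $\AC_\kappa$, and the conjunction of all the $\DC_\kappa$ is equivalent to $\AC$. The conjunction of all the $\AC_\kappa$, denoted $\AC_{\WO}$, is weaker than $\AC$, although by a theorem of Jensen it implies $\DC=\DC_{\aleph_0}$. On either scale the first failure occurs at a regular cardinal. So there are two questions:
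\begin{enumerate}
\item[(A)] Does $\BPI+\AC_{\WO}$ imply $\AC$?
\item[(B)] Does $\BPI$ restrict the cardinals at which the two scales first fail?
\end{enumerate}

The closest earlier result is that of Pincus \cite{Pi77b}: $\BPI+\DC$ does not imply $\AC$. In the companion paper \cite{Pi77a} he treated the ordering principle, a consequence of $\BPI$, together with $\DC_{<\kappa}$. Holy and Schilhan \cite{HS25} report that the arguments of \cite{Pi77a} are not understood by present experts, and they give a new proof for the ordering principle. Kowalczyk and Zapletal \cite{KZ26} describe even the question on $\BPI+\DC$ as open; they study fragments of $\BPI$ and Vitali sets, on which see also \cite{Za26}. Howard and Rubin \cite{HR96} built a permutation model of $\BPI+\AC_{\aleph_0}+\neg\DC$.

We answer both questions negatively.

\begin{theorem}\label{thmA}
Every model of $\ZFC$ has a symmetric extension in which $\BPI$ and $\AC_{\WO}$ hold and the reals cannot be well ordered.
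\end{theorem}

\begin{theorem}\label{thmB}
Assume $\ZFC$ and let $\kappa\le\lambda$ be infinite regular cardinals. There is a symmetric extension, with no new sequences of ordinals of length $<\lambda$, which satisfies
\[
\BPI+\DC_{<\kappa}+\AC_{<\lambda}+\neg\DC_\kappa+\neg\AC_\lambda .
\]
If $\lambda=\lambda^{<\lambda}$, all cardinals are preserved.
\end{theorem}

By Jensen's theorem, \ref{thmA} strengthens the result of Pincus. As far as we know \ref{thmA} is new, and so are the cases $\aleph_0<\kappa<\lambda$ of \ref{thmB}. The cases $\kappa=\lambda\le\aleph_1$ of \ref{thmB} correspond to \cite{HL71} and \cite{Pi77b}. We have not been able to determine whether \cite{Pi77b} also covers $\kappa=\lambda>\aleph_1$.

Our starting point is Shelah \cite{Sh1176}, which continues \cite{Sh289} and Harrington's proof of the Halpern--L\"auchli theorem (see \cite{TF95}). There, partition theorems for uncountable trees are obtained without large cardinals. Many Cohen subsets of a regular cardinal are added, and the Erd\H os--Rado theorem arranges the conditions that decide the colours into a $\Delta$-system of isomorphic copies. These can then be amalgamated in any required finite pattern, and closure of the forcing allows the step to be repeated transfinitely. In \S1 we carry out this argument for structures whose points have infinitely many predecessors. Two further features of \cite{Sh1176} have analogues in \S2: the structure has to be expanded before it has good partition properties, and the basic property is end-homogeneity. The Erd\H os--Rado step is not used in \S2.

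Several other ingredients are borrowed. The intersection condition \ref{frame}(1)(b) is the hereditary almost disjointness of \cite{Pi77a} and \cite{HS25}. Deriving $\BPI$ from a partition theorem through a maximal symmetric filter is due to Halpern \cite{Ha64}, and Ransom \cite{Ra25} combined this with Harrington's argument for generalized Cohen models. The algebra in \S2 is an equivariant injective hull, a standard construction (compare \cite{Ham85}). It is a relative version of the universal minimal flow, whose connections with Ramsey expansions and with $\BPI$ appear in \cite{KPT05} and \cite{Bl11}. We prove everything we need about it.

\subsection{Preliminaries}\

\begin{definition}
1) $\BPI$ says that every Boolean algebra with $0\ne1$ has an ultrafilter.

2) For an ordinal $\gamma$, $\AC_\gamma$ says that every $\gamma$-sequence of non-empty sets has a choice function.

3) $\DC_\gamma$ says: if $R\subseteq{}^{\gamma>}X\times X$ and for every $f\in{}^{\gamma>}X$ there is $x$ with $f\,R\,x$, then some $f\in{}^\gamma X$ \emph{follows} $R$, that is, $(f\rest\xi)\,R\,f(\xi)$ for all $\xi\in\dom(f)$.

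4) $\AC_{<\lambda}$ means $\AC_\gamma$ for all $\gamma<\lambda$, and similarly for $\DC_{<\kappa}$.
\end{definition}

\begin{notation}
The ground model $V$ satisfies $\ZFC$. A symmetric system consists of a forcing $\bbP$, a group $\Gamma$ acting on $\bbP$ by automorphisms, and a family of subgroups $K_Z$ of $\Gamma$. The family is closed under conjugation, and the intersection of any two members contains a third.

Names are sets of pairs (condition, name). We say that $Z$ \emph{supports} $\dot x$ when $K_Z$ fixes $\dot x$, and $\HS$ is the class of names which hereditarily have supports. For generic $G$, the symmetric extension is $N=\{\dot x^G:\dot x\in\HS\}$. Unless we say otherwise, names are in $\HS$ and $\Vdash$ refers to truth in $N$.
\end{notation}

The following is standard; see \cite[Ch.~5]{Je73} and, for part (2), \cite[\S4]{HS25}.

\begin{fact}\label{sym}
1) $N$ is a model of $\ZF$ and $V\subseteq N\subseteq V[G]$. For $\pi\in\Gamma$ we have $p\Vdash\varphi(\dot x)$ iff $\pi p\Vdash\varphi(\pi\dot x)$.

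2) If $Z$ supports $\dot x_1,\dots,\dot x_n$ and $\Vdash\exists!y\,\varphi(y,\dot x_1,\dots,\dot x_n)$, then this $y$ has a name supported by $Z$.

3) If $\langle\dot x_i:i<\delta\rangle\in V$ and $Z$ supports every $\dot x_i$, then the canonical name for the sequence of their values is in $\HS$ and is supported by $Z$.
\end{fact}

We also use the Erd\H os--Rado theorem \cite{ER56}: $\beth_n(\nu)^+\to(\nu^+)^{n+1}_\nu$ for infinite $\nu$ and $n<\omega$.

\section{A partition theorem for frames}

In this section $\kappa\le\lambda$ are infinite regular cardinals and $\mu=\beth_\omega(\lambda)$.

\subsection{The definitions}\

\begin{definition}\label{frame}
1) A \emph{frame} is a set $X$ together with, for each $x\in X$, a one-to-one sequence $e_x$ of members of $X$ of length $<\lambda$. Writing $\dn x$ for the range of $e_x$, we demand:
\begin{enumerate}
\item[(a)] the relation $y\preceq x\iff y\in\dn x$ is a partial order on $X$;
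\item[(b)] each $\dn x\cap\dn y$ is a finite, possibly empty, union of sets $\dn z$;
\item[(c)] no $\dn x$ contains a $\prec$-increasing sequence of length $\kappa$.
\end{enumerate}

2) An \emph{ideal} of $X$ is a downward closed subset; it is itself a frame. It is \emph{finitely generated} (f.g.) when it is a finite union of sets $\dn x$. An ideal $Z$ is \emph{tame} in $X$ when $Z\cap\dn x$ is f.g.\ for all $x\in X$.

3) An \emph{embedding} of frames is a one-to-one map $h$ such that $e_{h(x)}=h\circ e_x$ for all $x$. Its range is an ideal. It is \emph{over} $Z$ when it is the identity on $Z$.
\end{definition}

\begin{claim}\label{basic}
1) The f.g.\ ideals of a frame are tame and are closed under finite unions and intersections. Each has cardinality $<\lambda$ and contains no increasing $\kappa$-sequence.

2) A tame ideal of a tame ideal is tame. The union of a chain of frames, each an ideal of the later ones, is a frame. An ideal which is tame in all later members of the chain is tame in the union.

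3) If $X_1,X_2$ are frames which agree on $Z=X_1\cap X_2$, and $Z$ is a tame ideal of both, then $X_1\cup X_2$ is a frame in which $X_1$ and $X_2$ are tame.

4) If a frame $X$ has cardinality $<\lambda$ and no increasing $\kappa$-sequence, then we can add a top element $x$, getting a frame $\dn x=X\cup\{x\}$.
\end{claim}

\begin{proof}
Parts (1), (2) and (4) are immediate from the definitions and the regularity of $\kappa$. In (3), each $\dn x$ is computed in one of the two frames, which gives (a) and (c). For $x\in X_1$ and $y\in X_2$ we have $\dn x\cap\dn y=(\dn x\cap Z)\cap(\dn y\cap Z)$, which gives (b). Also $X_1\cap\dn y=Z\cap\dn y$, and symmetrically, which gives tameness.
\end{proof}

\begin{claim}\label{univ}
There is a frame $\gA$ such that:
\begin{enumerate}
\item[(a)] every isomorphism between f.g.\ ideals of $\gA$ extends to an automorphism of $\gA$;
\item[(b)] if $Z$ is a f.g.\ ideal of $\gA$ and also an ideal of a frame $X$ with $|X|\le\mu$, then $X$ embeds into $\gA$ over $Z$;
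\item[(c)] if $Z$ is a f.g.\ ideal of $\gA$ and $D\in[\gA]^{<\lambda}$, then some automorphism $\pi$ of $\gA$ over $Z$ satisfies $\pi[D\setminus Z]\cap D=\emptyset$.
\end{enumerate}
\end{claim}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)$] if $\mathcal F$ is a set of isomorphisms between tame ideals of a frame $X$, then $X$ is a tame ideal of a frame in which every $f\in\mathcal F$ extends to an automorphism.
\end{enumerate}
[Why? Given one $f\colon Z\to Z'$, extend it to an isomorphism $f^+$ from $X$ onto a frame $X'$ with $X'\cap X=Z'$. By \ref{basic}(3), $f^+$ is an isomorphism between tame ideals of the frame $X\cup X'$, and its domain is all of $X$. Do this in turn for every member of $\mathcal F$ and for its inverse, always using the current frame and the current extension of the map, and taking unions at limits. By \ref{basic}(2), all domains and ranges remain tame. After $\omega$ such rounds every map is total and onto.]

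Now define an increasing continuous chain $\langle X_i:i\le\lambda\rangle$, each member tame in the later ones. Let $X_0$ be the disjoint union of one copy of each frame of cardinality $\le\mu$. Given $X_i$, use \ref{basic}(3) to attach, for each f.g.\ ideal $Z$ of $X_i$, a new copy $X_i^Z$ of $X_i$ which meets the rest exactly in $Z$. Then get $X_{i+1}$ by applying $(*)$ to the following maps:
\begin{itemize}
\item all automorphisms of $X_i$;
\item all isomorphisms between f.g.\ ideals of $X_i$;
\item the natural isomorphisms $X_i\to X_i^Z$ over $Z$.
\end{itemize}
Let $\gA=X_\lambda$. Every automorphism of an $X_i$ extends step by step to one of $\gA$, and every subset of $\gA$ of cardinality $<\lambda$ lies in some $X_i$ with $i<\lambda$. This gives (a) and (c). For (b), embed $X$ into $X_0$ and use (a) to move the image of $Z$ back to $Z$.
\end{proof}

\begin{definition}
1) Fix $\gA$ as in \ref{univ}. Let $\Gamma$ be its automorphism group. For a f.g.\ ideal $Z$ let $K_Z$ be the pointwise stabilizer of $Z$.

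2) Let $\bbP$ be the set of partial functions from $\gA\times\lambda$ to $2$ of cardinality $<\lambda$. Larger functions are stronger, and $\Gamma$ acts on the first coordinate. Let $\supp(p)$ be the projection of $\dom(p)$ to $\gA$. For $Y\subseteq\gA$ let $p\rest Y=p\rest(Y\times\lambda)$ and $\bbP_Y=\{p:\supp(p)\subseteq Y\}$.

3) Let $N$ be the resulting symmetric extension. Let $c_a\in{}^\lambda2$ be the generic at $a\in\gA$, with canonical name $\dot c_a$, and let $A=\{c_a:a\in\gA\}\in N$. The $c_a$ are pairwise distinct.

4) Let $Y$ be a f.g.\ ideal of $\gA$ and $h\colon Y\to\gA$ an embedding. For $p\in\bbP_Y$, and for $\dot x$ supported by $Y$, put $h(p)=\pi p$ and $h(\dot x)=\pi\dot x$, where $\pi\in\Gamma$ extends $h$. The choice of $\pi$ does not matter, and $h[Y]$ supports $h(\dot x)$.
\end{definition}

The forcing $\bbP$ is $(<\lambda)$-closed, and it satisfies the $\lambda^+$-c.c.\ if $\lambda=\lambda^{<\lambda}$.

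\begin{claim}\label{restr}
1) If $Z$ supports $\dot x$ and $p\Vdash\varphi(\dot x)$, then $p\rest Z\Vdash\varphi(\dot x)$.

2) If $f\in N$ is a function from an ordinal into $A$, then its range is included in $\{c_a:a\in Z\}$ for some f.g.\ ideal $Z$.
\end{claim}

\begin{proof}
1) Let $q\supseteq p\rest Z$. Take $\pi\in K_Z$ from \ref{univ}(c) for $D=\supp(p)\cup\supp(q)$. Then $\pi p$ is compatible with $q$ and forces $\varphi(\dot x)$.

2) Let $Z$ support $\dot f$, and suppose $p\Vdash\dot f(\xi)=\dot c_a$ with $a\notin Z$. Take $\pi\in K_Z$ from \ref{univ}(c) for $D=\supp(p)\cup\{a\}$. Then $\pi(a)\ne a$, yet the condition $p\cup\pi p$ forces $\dot c_a=\dot c_{\pi(a)}$.
\end{proof}

\subsection{The partition theorem}\

\begin{definition}
Fix f.g.\ ideals $Z\subsetneq Y$ of $\gA$.

1) A \emph{copy} is an embedding of $Y$ into $\gA$ over $Z$.

2) For $q\in\bbP_Y$, a \emph{$q$-configuration} is a tuple $(g_1,\dots,g_n;r)$, where $n\ge1$, the $g_j$ are copies, $r\in\bbP_W$ for $W=\bigcup_jg_j[Y]$, and $r\supseteq g_j(q)$ for every $j$.
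\end{definition}

\begin{majorclaim}\label{part}
Let $Z\subsetneq Y$ be f.g.\ ideals of $\gA$ and let $q_0\in\bbP_Y$. Let $\dot\chi$ be a $\bbP$-name, not necessarily in $\HS$, for a function from the set of copies to $2$. Then there are $q\supseteq q_0$ in $\bbP_Y$ and $\varepsilon<2$ such that every $q$-configuration $(g_1,\dots,g_n;r)$ satisfies:
\begin{enumerate}
\item[$\boxplus_\varepsilon$] for some $\pi\in K_Z$, some $r'\supseteq\pi r$ forces $\dot\chi(\pi\circ g_j)=\varepsilon$ for all $j$.
\end{enumerate}
\end{majorclaim}

\begin{proof}
As $|Y|<\lambda$, by extending $q_0$ we may assume:
\begin{enumerate}
\item[$(*)_1$] for any distinct $y,y'\in Y$ there is $\xi$ such that $q_0(y,\xi)$ and $q_0(y',\xi)$ are defined and different.
\end{enumerate}
For a $q_0$-configuration put $E_{jk}=\{y\in Y:g_j(y)=g_k(y)\}$. Then:
\begin{enumerate}
\item[$(*)_2$] $g_j(y)=g_k(y')$ implies $y=y'$, and $E_{jk}$ is a f.g.\ ideal which includes $Z$.
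\end{enumerate}
[Why? The first assertion holds by $(*)_1$, since $g_j(q_0)$ and $g_k(q_0)$ are compatible. Hence $g_j[E_{jk}]=g_j[Y]\cap g_k[Y]$, which is a f.g.\ ideal.]

A \emph{shape} is a finite family $\cL$ of f.g.\ ideals between $Z$ and $Y$ which contains $Z$ and $Y$ and is closed under intersections. A configuration \emph{has shape} $\cL$ when all its $E_{jk}$ belong to $\cL$. The shapes are directed under inclusion, and by $(*)_2$ every $q_0$-configuration has some shape.

For the next four steps fix a shape $\cL=\{Z,L_0,\dots,L_{d-1}\}$, listed without repetitions. For $y\in Y$ let $L(y)$ be the least member of $\cL$ containing $y$, and let $w(y)=\{l<d:L_l\subseteq L(y)\}$. Thus $w(y)=\emptyset$ for $y\in Z$, and $y'\preceq y$ implies $w(y')\subseteq w(y)$.
\begin{enumerate}
\item[$(*)_3$] There are copies $g_\ba$, for $\ba\in{}^d\mu$, such that $g_\ba(y)=g_\bb(y')$ iff $y=y'$ and $\ba\rest w(y)=\bb\rest w(y)$.
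\end{enumerate}
[Why? Put $g_\ba(y)=(y,\ba\rest w(y))$, identified with $y$ when $y\in Z$, and let $X$ be the set of these pairs. Define $e_{g_\ba(y)}=g_\ba\circ e_y$, which depends only on $y$ and $\ba\rest w(y)$. Then $\dn g_\ba(y)=g_\ba[\dn y]$, so \ref{frame}(1)(a),(c) hold in $X$. Given $\ba,\bb$, the set $E=\{y:\ba\rest w(y)=\bb\rest w(y)\}$ is the union of those $L\in\cL$ for which $\alpha_l=\beta_l$ whenever $L_l\subseteq L$. So $E$ is a f.g.\ ideal, and
\[
\dn g_\ba(y)\cap\dn g_\bb(y')=g_\ba[\dn y\cap\dn y'\cap E].
\]
Thus $X$ is a frame. Embed it into $\gA$ over $Z$ by \ref{univ}(b).]
\begin{enumerate}
\item[$(*)_4$] If $H_0,\dots,H_{d-1}\subseteq\mu$ are infinite and $(g_1,\dots,g_n;r)$ is a $q_0$-configuration of shape $\cL$, then there are $\ba^j\in\prod_lH_l$ and $\pi\in K_Z$ with $\pi\circ g_j=g_{\ba^j}$ for all $j$.
\end{enumerate}
[Why? For each $l$, the relation $L_l\subseteq E_{jk}$ is an equivalence relation on the indices $j,k$. Choose $\alpha^j_l\in H_l$ so that $\alpha^j_l=\alpha^k_l$ iff $L_l\subseteq E_{jk}$. Then $g_{\ba^j}(y)=g_{\ba^k}(y)$ iff $L(y)\subseteq E_{jk}$. As $E_{jk}\in\cL$, this holds iff $y\in E_{jk}$. By $(*)_2$ and $(*)_3$, the map $g_j(y)\mapsto g_{\ba^j}(y)$ is therefore a well defined isomorphism of f.g.\ ideals over $Z$. Apply \ref{univ}(a).]

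The next step gives the $\Delta$-system.
\begin{enumerate}
\item[$(*)_5$] For every $q\supseteq q_0$ in $\bbP_Y$ there are $q'\supseteq q$ in $\bbP_Y$, $\varepsilon<2$, infinite sets $H_0,\dots,H_{d-1}\subseteq\mu$, and conditions $p_\ba$ such that for all $\ba,\bb\in\prod_lH_l$:
\begin{enumerate}
\item[(a)] $p_\ba$ forces $\dot\chi(g_\ba)=\varepsilon$, and $p_\ba\rest g_\ba[Y]=g_\ba(q')$;
\item[(b)] $p_\ba$ and $p_\bb$ are compatible;
\item[(c)] $\supp(p_\ba)\cap g_\bb[Y]\subseteq g_\ba[Y]$.
\end{enumerate}
\end{enumerate}
[Why? For each increasing $\ba\in{}^d\mu$ choose $p_\ba\supseteq g_\ba(q)$ which forces a value $\varepsilon_\ba$ to $\dot\chi(g_\ba)$. Define $q_\ba\in\bbP_Y$ by $g_\ba(q_\ba)=p_\ba\rest g_\ba[Y]$. List $\dom(p_\ba)$ without repetitions as $\langle x_\ba(i):i<\delta_\ba\rangle$, with $\delta_\ba<\lambda$. The \emph{record} of a pair $(\ba,\bb)$ consists of:
\begin{itemize}
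\item $\varepsilon_\ba$, $q_\ba$ and $\langle p_\ba(x_\ba(i)):i<\delta_\ba\rangle$;
\item $\{(i,i'):x_\ba(i)=x_\bb(i')\}$;
\item $\{(i,y):\text{the first coordinate of }x_\ba(i)\text{ is }g_\bb(y)\}$.
\end{itemize}
There are at most $2^\lambda$ records. Colour each increasing $2d$-tuple from $\mu$ by listing the records of all pairs of its subsequences of length $d$. By the Erd\H os--Rado theorem there is a homogeneous set $H$ of order type $\omega_1$. Any pair of increasing $d$-tuples from $H$ can be completed to a $2d$-tuple by adding larger members of $H$. So its record depends only on the order pattern of $\ba{}^\frown\bb$. In particular the first item of the record is constant on $H$. This defines $\varepsilon$ and $q'$ and gives (a).

Let $H_l$ consist of the members of $H$ in the positions $\omega\cdot l+2m$, for $m<\omega$. Given $\ba,\bb\in\prod_lH_l$, put $\gamma_l=\alpha_l$ if $\alpha_l=\beta_l$, and otherwise choose $\gamma_l\in H$ strictly between $\alpha_l$ and $\beta_l$. The pairs $(\ba,\bb)$, $(\ba,\bg)$ and $(\bg,\bb)$ have the same order pattern, hence the same record.

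For (b), suppose $x_\ba(i)=x_\bb(i')$. Then $x_\bg(i')=x_\ba(i)=x_\bb(i')=x_\bg(i)$. So $i=i'$, and $p_\ba$ and $p_\bb$ have the same value at this point.

For (c), suppose the first coordinate of $x_\ba(i)$ is $g_\bb(y)$. Then it is also $g_\bg(y)$, so $\bb\rest w(y)=\bg\rest w(y)$. By the choice of $\bg$ this implies $\ba\rest w(y)=\bb\rest w(y)$. Hence $g_\bb(y)=g_\ba(y)$.]
\begin{enumerate}
\item[$(*)_6$] For $q'$ and $\varepsilon$ as in $(*)_5$, every $q'$-configuration of shape $\cL$ satisfies $\boxplus_\varepsilon$.
\end{enumerate}
[Why? Take $\ba^j$ and $\pi$ from $(*)_4$. The support of $\pi r$ lies in $\bigcup_kg_{\ba^k}[Y]$. By $(*)_5$(a),(c), the restriction of $p_{\ba^j}$ to this set is $g_{\ba^j}(q')$, which is included in $\pi r$. Together with $(*)_5$(b), this shows that $r'=\pi r\cup\bigcup_jp_{\ba^j}$ is a condition. It is as required.]

Finally, the property of $q'$ in $(*)_6$ passes to its extensions in $\bbP_Y$. There are fewer than $\lambda$ shapes and $\bbP_Y$ is $(<\lambda)$-closed. So one $q\supseteq q_0$ has this property for every shape $\cL$, with some colour $\varepsilon_\cL$. Since the shapes are directed, some $\varepsilon$ equals $\varepsilon_\cL$ for a cofinal set of shapes. Every $q$-configuration has a shape in this set, so it satisfies $\boxplus_\varepsilon$.
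\end{proof}

\subsection{The model}\

\begin{claim}\label{bpi1}
$N\models\BPI$.
\end{claim}

\begin{proof}
Let $Z$ support a name $\dot B$ for a Boolean algebra. By \ref{sym}(2) we may assume that $\dot B$ is forced to be a Boolean algebra with $0\ne1$. Let $\mathcal N$ be the set of names in $\HS$ of rank $<\alpha$, where $\alpha$ is so large that every element of $\dot B$ is forced to have a name in $\mathcal N$.

Call a subset of a Boolean algebra \emph{centred} when all its finite meets are non-zero. By Zorn's lemma in $V$, choose $\dot I$ maximal among the $K_Z$-invariant subsets of $\bbP\times\mathcal N$ which are forced to be centred subsets of $\dot B$. Then $\dot I\in\HS$. It suffices to show that $\dot I$ is forced to contain each element of $\dot B$ or its complement, for then it is an ultrafilter.

Otherwise there are $p$ and $\dot b^0,\dot b^1\in\mathcal N$ such that $p$ forces $\dot b^0$ and $\dot b^1$ to be complementary elements of $\dot B$, neither of them in $\dot I$. Let $Y\supsetneq Z$ be a f.g.\ ideal supporting both names. By \ref{restr}(1) we may assume $p\in\bbP_Y$.

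As $V[G]$ satisfies $\AC$, there is a $\bbP$-name $\dot U$, not necessarily in $\HS$, for an ultrafilter on $\dot B$ which includes $\dot I$. For a copy $g$, let $\dot\chi(g)$ be $0$ if $g(\dot b^0)\in\dot U$, and $1$ otherwise. Thus $g(p)$ forces $g(\dot b^{\dot\chi(g)})\in\dot U$. Take $q\supseteq p$ and $\varepsilon$ from \ref{part}, and put
\[
\dot I'=\dot I\cup\{(g(q),g(\dot b^\varepsilon)):g\text{ is a copy}\}.
\]
This is a $K_Z$-invariant subset of $\bbP\times\mathcal N$, forced to be a subset of $\dot B$. Moreover,
\begin{enumerate}
\item[$(*)$] $\dot I'$ is forced to be centred.
\end{enumerate}
[Why? If not, there are copies $g_1,\dots,g_n$ and $r\supseteq\bigcup_jg_j(q)$ such that $r$ forces that $\dot I$ together with the elements $g_j(\dot b^\varepsilon)$ is not centred. By \ref{restr}(1) we may restrict $r$ to $\bigcup_jg_j[Y]$, getting a $q$-configuration. Take $\pi$ and $r'$ as in $\boxplus_\varepsilon$. Then $\pi r$ forces that $\dot I$ together with the elements $(\pi\circ g_j)(\dot b^\varepsilon)$ is not centred. But $r'\supseteq\pi r$ forces all of these to belong to $\dot U$.]

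By maximality $\dot I'=\dot I$. So $q\Vdash\dot b^\varepsilon\in\dot I$, contradicting $q\supseteq p$.
\end{proof}

\begin{claim}\label{choice1}
1) $N\models\AC_{<\lambda}$.

2) $N\models\DC_{<\kappa}$.
\end{claim}

\begin{proof}
In each part, suppose that $p$ forces some names supported by $Z$ to form a counterexample. By \ref{restr}(1) we may assume $p\in\bbP_Z$. We find an extension of $p$ forcing the opposite.

1) Let $\gamma<\lambda$ and let $p$ force that $\dot X$ is a $\gamma$-sequence of non-empty sets. By induction on $\xi<\gamma$, using \ref{restr}(1), choose a f.g.\ ideal $Y_\xi\supseteq Z$, a name $\dot x_\xi$ supported by $Y_\xi$, and $p_\xi\in\bbP_{Y_\xi}$ such that
\[
p_\xi\supseteq p\cup\bigcup_{\zeta<\xi}p_\zeta\rest Z
\qquad\text{and}\qquad
p_\xi\Vdash\dot x_\xi\in\dot X(\xi).
\]
By \ref{basic}(2),(3), form a frame by gluing disjoint copies of the $Y_\xi$ along $Z$. It has cardinality $<\lambda$. Every increasing sequence in it lies in a single copy, so by \ref{basic}(4) we can add a top. Embed the result into $\gA$ over $Z$.

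We get embeddings $h_\xi\colon Y_\xi\to\gA$ over $Z$ whose ranges lie in one f.g.\ ideal and are pairwise disjoint outside $Z$. So $q=\bigcup_\xi h_\xi(p_\xi)$ is a condition. By \ref{sym}(3), $\langle h_\xi(\dot x_\xi):\xi<\gamma\rangle$ names a sequence in $N$, and $q$ forces it to be a choice function.

2) Let $\gamma<\kappa$ and let $p$ force that $\dot X,\dot R$ satisfy the hypothesis of $\DC_\gamma$. By induction on $\xi\le\gamma$ we choose:
\begin{enumerate}
\item[(a)] a f.g.\ ideal $Y_\xi\supseteq Z$ of $\gA$ and a condition $q_\xi\supseteq p$ in $\bbP_{Y_\xi}$;
\item[(b)] names $\dot x^\xi_\eta$ for $\eta<\xi$, supported by $Y_\xi$, such that $q_\xi$ forces the sequence of their values to follow $\dot R$;
\item[(c)] commuting embeddings $h_{\zeta\xi}\colon Y_\zeta\to Y_\xi$ over $Z$, for $\zeta\le\xi$, such that $h_{\zeta\xi}(q_\zeta)\subseteq q_\xi$ and $h_{\zeta\xi}(\dot x^\zeta_\eta)=\dot x^\xi_\eta$ for $\eta<\zeta$.
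\end{enumerate}
Start with $Y_0=Z$ and $q_0=p$.

At a successor step, the sequence in (b) belongs to $N$ by \ref{sym}(3). So some extension of $q_\xi$ forces that a name $\dot x^{\xi+1}_\xi$ continues it according to $\dot R$. Let $Y_{\xi+1}\supseteq Y_\xi$ support this name, restrict the condition to $Y_{\xi+1}$, keep the earlier names, and let $h_{\xi,\xi+1}$ be the inclusion.

At a limit $\xi$, take the direct limit of the frames $Y_\zeta$, $\zeta<\xi$. It is a union of fewer than $\kappa$ f.g.\ ideals. Hence it has cardinality $<\lambda$ and contains no increasing $\kappa$-sequence. Add a top and embed the result into $\gA$ over $Z$. Let $Y_\xi$ be the image and let $h_{\zeta\xi}$ be the induced maps. Put $q_\xi=\bigcup_{\zeta<\xi}h_{\zeta\xi}(q_\zeta)$, and put $\dot x^\xi_\eta=h_{\zeta\xi}(\dot x^\zeta_\eta)$ for any $\zeta\in(\eta,\xi)$. Clause (b) holds because, by \ref{sym}(1), it holds for every proper initial segment.

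In the end $q_\gamma$ forces the conclusion of $\DC_\gamma$.
\end{proof}

\begin{claim}\label{fail1}
In $N$, both $\AC_\lambda$ and $\DC_\kappa$ fail.
\end{claim}

\begin{proof}
For $\gamma<\lambda$ let $A_\gamma=\{c_a:e_a\text{ has length}\ge\gamma\}$. This set is non-empty by \ref{univ}(b), applied to an antichain with a suitably enumerated top. The sequence $\langle A_\gamma:\gamma<\lambda\rangle$ has a $\Gamma$-invariant name. By \ref{restr}(2), a choice function for it would use only points $a$ from one f.g.\ ideal. But on such an ideal the lengths of the $e_a$ are bounded below $\lambda$.

Next, transfer $\prec$ to $A$ by $a\mapsto c_a$. This order belongs to $N$. By \ref{restr}(2), \ref{basic}(4) and \ref{univ}(b), every well ordered sequence from $A$ which belongs to $N$ has a strict upper bound. So $\DC_\kappa$ would give an increasing $\kappa$-sequence in $N$. By \ref{restr}(2) it would come from a f.g.\ ideal, contradicting \ref{basic}(1).
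\end{proof}

\begin{conclusion}
Theorem \ref{thmB} holds.
\end{conclusion}

\begin{proof}
By \ref{bpi1}, \ref{choice1} and \ref{fail1}, together with the closure and the chain condition of $\bbP$.
\end{proof}

\section{Choice for all well ordered families}

In \S1, $\AC_\lambda$ fails because no single support has room for copies of all the others. We now use a group which can move any support inside a given one. The letters $\Gamma,\bbP,N,A$ get new meanings.

\subsection{The expansion}\

\begin{definition}\label{alg}
1) Let $\Gamma$ be the group of order automorphisms of $\bbQ$. For $z\in\bbQ$ let $K_z$ be the pointwise stabilizer of $(-\infty,z]$. Thus $gK_zg^{-1}=K_{g(z)}$, and $K_y\subseteq K_z$ when $y\ge z$.

2) Let $K$ be $\Gamma$ or some $K_z$. A \emph{$K$-algebra} is a Boolean algebra on which $K$ acts by automorphisms, so that each element is fixed by $K_y$ for all large enough $y$. An extension of $K$-algebras must respect the action.

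3) For $P\subseteq\Gamma$ and $g\in\Gamma$ let $g\cdot P=\{h\in\Gamma:hg\in P\}$. This is a left action. Let $\bbC$ be the $\Gamma$-algebra of those $P\subseteq\Gamma$ which are fixed by some $K_y$.

4) Fix a one-to-one $b\colon\bbQ\to{}^\omega2$ such that, for each finite binary sequence $s$, the set $\{a:s\subseteq b(a)\}$ is dense in $\bbQ$. For a finite partial function $r$ from $\bbQ\times\omega$ to $2$ let
\[
[r]=\{h\in\Gamma:b(h(a))(n)=r(a,n)\text{ for all }(a,n)\in\dom(r)\}.
\]
Then $[r]$ is a non-empty member of $\bbC$, and $g\cdot[r]=[gr]$, where $g$ acts on the first coordinate of $\dom(r)$.

5) A $\Gamma$-invariant subalgebra of $\bbC$ is \emph{essential} when it contains every $[r]$, and for each non-empty member $P$ there are $r$ and $g_1,\dots,g_n\in\Gamma$ with
\[
[r]\subseteq g_1\cdot P\cup\dots\cup g_n\cdot P.
\]
\end{definition}

The finite unions of sets $[r]$ form an essential subalgebra $\bbA_0$, and the union of a chain of essential subalgebras is essential. So we can fix a \emph{maximal} essential subalgebra $\bbA$.

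\begin{claim}\label{retr}
Let $K$ be $\Gamma$ or some $K_z$, and let $\bbD$ be a $K$-algebra extending $\bbA$. Then there is a $K$-equivariant homomorphism $\sigma\colon\bbD\to\bbA$ which is the identity on $\bbA$.
\end{claim}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)_1$] for any such $K$ and $\bbD$ there is a $K$-equivariant homomorphism $\varphi\colon\bbD\to\bbC$ which is the identity on $\bbA$.
\end{enumerate}
[Why? Let $h_i$ $(i\in J)$ represent the left cosets of $K$ in $\Gamma$. For each $i$ extend $\{P\in\bbA:h_i\in P\}$ to an ultrafilter $U_i$ on $\bbD$. Put
\[
\varphi(d)=\{h_ik:i\in J,\ k\in K,\ k\cdot d\in U_i\}.
\]
This is a homomorphism into the power set of $\Gamma$. For $k'\in K$ we have
\[
h_ik\in\varphi(k'\cdot d)\iff kk'\cdot d\in U_i\iff h_ikk'\in\varphi(d)\iff h_ik\in k'\cdot\varphi(d).
\]
So $\varphi$ is $K$-equivariant, and in particular its values lie in $\bbC$. For $P\in\bbA$ we have $k\cdot P\in U_i$ iff $h_i\in k\cdot P$ iff $h_ik\in P$. Hence $\varphi(P)=P$.]
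\begin{enumerate}
\item[$(*)_2$] There is a $\Gamma$-equivariant homomorphism $\rho\colon\bbC\to\bbA$ which is the identity on $\bbA$.
\end{enumerate}
[Why? Let $I$ be maximal among the $\Gamma$-invariant ideals of $\bbC$ which contain no non-zero member of $\bbA$. Then $\bbC/I$ is a $\Gamma$-algebra extending $\bbA$. Let $\psi\colon\bbC/I\to\bbC$ be given by $(*)_1$.

Let $d\in\bbC/I$ be non-zero. By the maximality of $I$, some non-zero $P\in\bbA$ lies below a finite join of translates of $d$. Since $\bbA$ is essential, so does some $[r]$. Applying $\psi$, we see that finitely many translates of $\psi(d)$ cover $[r]$. Hence the range of $\psi$ is an essential subalgebra. It includes $\bbA$, so it equals $\bbA$. Let $\rho$ be the quotient map followed by $\psi$.]

Now $\sigma=\rho\circ\varphi$ is as required.
\end{proof}

\begin{majorclaim}\label{end}
Let $P\in\bbA$ be non-empty, and let $z,u,y\in\bbQ$ with $z<u$. Then there is $k\in K_z$ such that $k(y)<u$ and $P\cap k\cdot P\ne\emptyset$.
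\end{majorclaim}

\begin{proof}
Since $\bbA$ is essential, fix $r$ and $g_1,\dots,g_n$ such that
\begin{enumerate}
\item[$(*)_1$] for every $h\in[r]$ there is $j$ with $hg_j\in P$.
\end{enumerate}
Call $f$ a \emph{witness} for $h'\in\Gamma$ when $f\in P$ and $f$ agrees with $h'$ on $(-\infty,z]$. The main point is:
\begin{enumerate}
\item[$(*)_2$] there is $h\in[r]$ such that for each $j$, if $hg_j$ has a witness, then it has a witness $f$ with $f(y)<hg_j(u)$.
\end{enumerate}
[Why? Let $t_1<\dots<t_m$ list the points $g_j(z)$, the points $g_j(u)$, and the rationals mentioned in $r$. By induction on $i$ we define $h\rest(-\infty,t_i]$ as an order isomorphism onto $(-\infty,h(t_i)]$.

At step $i$ consider each $j$ with $g_j(u)=t_i$. Since $g_j(z)<t_i$, the map $h$ is already defined on $(-\infty,g_j(z)]$. So $hg_j\rest(-\infty,z]$ is already known, and hence so is the set of witnesses for $hg_j$. If this set is non-empty, pick a member $f_j$.

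Choose $h(t_i)$ above all these $f_j(y)$ and above the previous values of $h$, in such a way that $b(h(t_i))$ has the finitely many values which $r$ prescribes at $t_i$. This is possible by the choice of $b$. Fill in the remaining interval below $t_i$ by any order isomorphism. After step $m$, extend $h$ to a member of $\Gamma$.]

Take $h$ as in $(*)_2$, and by $(*)_1$ take $j$ such that $h'=hg_j$ belongs to $P$. Then $h'$ is a witness for itself, so it has a witness $f$ with $f(y)<h'(u)$. Put $k=(h')^{-1}f$. Then $k\in K_z$ and $k(y)<u$. Also $h'k=f\in P$, so $h'\in P\cap k\cdot P$.
\end{proof}

\subsection{The model}\

\begin{definition}
Let $\bbP=\bbA\setminus\{\emptyset\}$, where smaller sets are stronger. Let $N$ be the symmetric extension given by $\bbP$, $\Gamma$ and the groups $K_z$. So the supports are rationals, and if $z$ supports a name then so does every $y>z$.

For $a\in\bbQ$ and $n<\omega$ let $P_{a,n}=\{h:b(h(a))(n)=1\}$, and put $\dot c_a=\{(P_{a,n},\check n):n<\omega\}$. Then $g\dot c_a=\dot c_{g(a)}$. Hence the subsets $c_a$ of $\omega$ named by the $\dot c_a$, and the set $A=\{c_a:a\in\bbQ\}$, belong to $N$.
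\end{definition}

\begin{claim}\label{bpi2}
$N\models\BPI$.
\end{claim}

\begin{proof}
Let $z$ support a name $\dot B$ which is forced to be a Boolean algebra with $0\ne1$. Consider the names $\dot y\in\HS$ with $\Vdash\dot y\in\dot B$. By \ref{sym}(2), every element of $B=\dot B^G$ has such a name.

Identify two such names when they are forced to be equal. There is only a set of classes, because the class of $\dot y$ is determined by which conditions force $\dot y=\dot w$, for the names $\dot w$ occurring in $\dot B$. So there is a $K_z$-invariant set $\mathcal N$ of such names meeting every class. Let $\bbD$ be the set of classes. By \ref{sym}(1),(2), the operations of $\dot B$ make $\bbD$ a $K_z$-algebra.

For $P\in\bbA$ the truth value of ``$P\in G$'' has an obvious name in $\HS$. So there is $\dot y_P\in\mathcal N$ which is forced to be $1_B$ if $P\in G$, and $0_B$ otherwise. The map $P\mapsto\dot y_P$ induces a $K_z$-equivariant embedding of $\bbA$ into $\bbD$. By \ref{retr} there is a $K_z$-equivariant homomorphism $\sigma\colon\bbD\to\bbA$ with $\sigma(\dot y_P)=P$ for all $P$. Put
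\[
\dot U=\{(\sigma(\dot y),\dot y):\dot y\in\mathcal N,\ \sigma(\dot y)\ne\emptyset\}.
\]
This name belongs to $\HS$ and is supported by $z$. Moreover,
\begin{enumerate}
\item[$(*)$] if $\dot y,\dot w\in\mathcal N$ and $\dot y^G=\dot w^G$, then $\sigma(\dot y)\in G$ iff $\sigma(\dot w)\in G$.
\end{enumerate}
[Why? Some $P\in G$ forces $\dot y=\dot w$. Then $\dot y_P\wedge\dot y=\dot y_P\wedge\dot w$ in $\bbD$, and so $P\cap\sigma(\dot y)=P\cap\sigma(\dot w)$.]

Now $G$ is an ultrafilter on $\bbA$. By $(*)$, sending $\dot y^G$ to the truth value of ``$\sigma(\dot y)\in G$'' is a well defined homomorphism from $B$ to $2$. The preimage of $1$ is $\dot U^G\in N$, which is therefore an ultrafilter on $B$.
\end{proof}

\begin{claim}\label{choice2}
$N\models\AC_{\WO}$.
\end{claim}

\begin{proof}
Let $\delta$ be an ordinal, and let $z$ support a name $\dot X$ which is forced to be a $\delta$-sequence of non-empty sets. Fix $u>z$. Then
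\begin{enumerate}
\item[$(*)$] for each $\xi<\delta$, densely many conditions force $\dot x\in\dot X(\xi)$ for some name $\dot x$ supported by $u$.
\end{enumerate}
[Why? Any condition has a strengthening $P$ such that $P\Vdash\dot x\in\dot X(\xi)$ for some $\dot x\in\HS$. Let $y$ support $\dot x$, and take $k$ from \ref{end}. As $k\in K_z$, we have $k\cdot P\Vdash k\dot x\in\dot X(\xi)$. The name $k\dot x$ is supported by $k(y)$, hence by $u$. So the condition $P\cap k\cdot P$ is as required.]

By Replacement in $V$, one set of names supported by $u$ witnesses $(*)$ for all $\xi$. Enumerate this set in $V$. By \ref{sym}(3), the corresponding sequence of values belongs to $N$, and by $(*)$ its range meets every $\dot X^G(\xi)$. Choose from each $\dot X^G(\xi)$ the element which appears first in the sequence.
\end{proof}

\begin{claim}\label{fail2}
In $N$, the set $A$ cannot be well ordered, and all its well orderable subsets are countable.
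\end{claim}

\begin{proof}
First,
\begin{enumerate}
\item[$(*)$] if $a\ne a'$ then $\Vdash\dot c_a\ne\dot c_{a'}$.
\end{enumerate}
[Why? Given a condition $P$, pick $h\in P$. As $b$ is one-to-one, $b(h(a))$ and $b(h(a'))$ differ at some $n$. So $P\cap(P_{a,n}\mathbin{\triangle}P_{a',n})$ contains $h$ and is a condition. It forces $\dot c_a$ and $\dot c_{a'}$ to differ at $n$.]

Let $z$ support a name $\dot f$ for a function from an ordinal into $A$. Suppose $P\Vdash\dot f(\xi)=\dot c_a$ with $a>z$. Apply \ref{end} with $u=y=a$. We get $k\in K_z$ with $k(a)<a$ such that $P\cap k\cdot P$ is a condition. It forces $\dot c_a=\dot f(\xi)=\dot c_{k(a)}$, contradicting $(*)$.

So the range of $\dot f^G$ is included in $\{c_a:a\le z\}$. This set is countable in $N$ by \ref{sym}(3), and it is a proper subset of $A$ by $(*)$.
\end{proof}

\begin{conclusion}
Theorem \ref{thmA} holds. In particular, if $\ZF$ is consistent then so is $\ZF+\BPI+\AC_{\WO}+\neg\AC$.
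\end{conclusion}

\begin{proof}
By \ref{bpi2}, \ref{choice2} and \ref{fail2}, recalling that $A\subseteq\mathcal P(\omega)$.
\end{proof}

\begin{remark}
The expansion from $\bbA_0$ to $\bbA$ cannot be omitted. Forcing with $\bbA_0$ just adds Cohen reals $c_a$ for $a\in\bbQ$, and $\BPI$ fails in the corresponding symmetric extension.

To see this, take as vertices the triples $(y,k,x)$, where $y\in\bbQ$, $k\in\Gamma$, $k(y)<y$, and $x=\langle c_{g(a)}:a\le y\rangle$ for some $g\in\Gamma$. Join $(y,k,x)$ to $(y,k,x\circ k\rest(-\infty,y])$. This is the graph of a function without periodic points, so it has no cycles, and it has a $\Gamma$-invariant name. Hence $\BPI$ would give it a proper $2$-colouring, with some support $z$.

Choose $y>z$, and $k\in K_z$ with $k(a)<a$ for all $a>z$. Let $[r]$ force that the colouring is proper and decide the colour of $(y,k,\langle c_a:a\le y\rangle)$. For all large $n$, the condition $[k^nr]$ is compatible with $[r]$, and it forces the same colour on the vertex $n$ steps further along. For odd $n$ this is impossible.
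\end{remark}

\begin{discussion}
By \ref{fail2}, $\DC_{\aleph_1}$ fails in the model of this section. We do not know whether the two theorems can be combined, that is, whether
\[
\BPI+\AC_{\WO}+\DC_{\aleph_1}+\neg\AC
\]
is consistent. One may try to replace $\bbQ$ by a more saturated linear order. The difficulty is that we have no argument that the forcing $\bbA$ preserves $\aleph_1$, and Theorem \ref{thmA} makes no claim about preservation of cardinals.
\end{discussion}

\end{document}
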